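# The functional dimension of every ReLU architecture, and which architectures are identifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigsby, Lindsey, Meyerhoff and Wu bounded the functional dimension of a fully connected ReLU architecture by the number of parameters minus the number of hidden neurons. The bound is now known to be attained when all hidden layers have width at least two. We determine the functional dimension of every architecture. It falls short of the bound by exactly the number of occurrences of the words 111, 11211, 1121211, … in the sequence of hidden widths. We also prove that an architecture has a nonempty open set of identifiable parameters if no two consecutive hidden layers have width one, and has no identifiable parameter otherwise.

## 1. Introduction

An *architecture* is a tuple $\mathbf n=(n_0,\dots,n_{L+1})$ of positive integers. Let $\sigma(t)=\max(t,0)$, applied coordinatewise. A parameter $\theta=(W^\ell,b^\ell)_{\ell=1}^{L+1}$ defines $f_\theta:\mathbb R^{n_0}\to\mathbb R^{n_{L+1}}$ by
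$$a^0=x,\qquad z^\ell=W^\ell a^{\ell-1}+b^\ell,\qquad a^\ell=\sigma(z^\ell),\qquad f_\theta=z^{L+1}.$$
Layers $1,\dots,L$ are *hidden*.

Two operations preserve $f_\theta$. One permutes the neurons of a hidden layer. The other multiplies the incoming weights and bias of a hidden neuron by $\lambda>0$ and divides its outgoing weights by $\lambda$. Parameters related by these operations are *equivalent*, written $\theta\sim\theta'$. We call $\theta$ *identifiable* if every parameter $\theta'$ of the same architecture with $f_{\theta'}=f_\theta$ is equivalent to $\theta$.

The *functional dimension* $\dim(\mathbf n)$ is the largest rank of the Jacobian of $\theta\mapsto(f_\theta(x))_{x\in Z}$. The maximum is over all $\theta$ and all finite sets $Z$ such that the network is smooth near $(\theta,x)$ for each $x\in Z$ [1]. In [1] a ReLU is also applied to the output; this gives the same number (§2). The number of parameters minus the number of hidden neurons is
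$$E(\mathbf n)=n_{L+1}+\sum_{\ell=1}^{L+1}n_{\ell-1}n_\ell .$$

### Previous results

Grigsby, Lindsey, Meyerhoff and Wu [1] proved $\dim(\mathbf n)\le E(\mathbf n)$, with equality when the widths strictly decrease. They showed that $(1,\dots,1)$, with at least five entries, has dimension $4$. They reported finding no other architecture that misses the bound.

Phuong and Lampert [2] proved identifiability results for non-increasing widths. Grigsby, Lindsey and Rolnick [3], building on Rolnick and Kording [4], did so when no layer is narrower than the input.

The strongest general result is due to Grillo and Montúfar [5]. If $n_0,\dots,n_L\ge2$, there is a nonempty open set of identifiable parameters, and $\dim(\mathbf n)=E(\mathbf n)$. Deng, Shen and Xiong [6] showed that $E(\mathbf n)$ is the sharp covering-number exponent for scalar-output networks with hidden widths at least two, allowing $n_0=1$. We therefore regard the dimension as known whenever all hidden widths are at least two.

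Networks with one input are also studied in [7, 8]. Symmetries of networks with two hidden layers are studied in [9].

### New results

Regard the hidden widths as a word $n_1n_2\cdots n_L$. Let $\delta(\mathbf n)$ be the number of occurrences, as consecutive subwords and with overlaps allowed, of the words
$$1\,1\,(2\,1)^k\,1\qquad(k\ge0).$$

**Theorem 1.** For every architecture,
$$\dim(\mathbf n)=E(\mathbf n)-\delta(\mathbf n).$$

**Theorem 2.** If no two consecutive hidden layers have width one, there is a nonempty open set of identifiable parameters. Otherwise no parameter is identifiable.

The following examples hold for all input and output dimensions.

| Hidden widths | $\delta$ | Identifiable parameters |
|---|---|---|
| $1,2,1,2,1$ | $0$ | an open set |
| $1,1,3,1,1$ | $0$ | none |
| $1,1,2,2,1,1$ | $0$ | none |
| $1,1,2,1,1$ | $1$ | none |
| $1,1,2,1,1,2,1,1$ | $2$ | none |
| $L\ge2$ ones | $L-2$ | none |

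Theorem 1 completely answers the question of which architectures attain the expected dimension [1, 5], and gives the exact deficit for the others. The obstruction is not local in depth: $11(21)^k1$ is deficient, but none of its proper consecutive subwords is.

Theorem 2 replaces the hypothesis of [5] by a necessary and sufficient one. In particular it covers networks of any depth with one input, and networks with any number of non-adjacent hidden layers of width one.

The proofs use no neural-network results, but they borrow several ideas. Recovering a neuron from its zero set goes back to [2, 4], and building networks by repeated folding to [10]. The passage from identifiability among generic parameters to identifiability among all parameters appears in [5]; we achieve it using transcendence degree. The bias translation in §3 is an infinitesimal form of a symmetry in [9].

## 2. Preliminaries

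A point $x$ is *regular* for $\theta$ if no hidden preactivation vanishes at $x$. The network is polynomial near such a pair $(\theta,x)$.

In the definition of $\dim(\mathbf n)$, a small perturbation of $\theta$ cannot lower the rank. By perturbing the weights, and then the biases layer by layer, we can make all weights nonzero and all points of $Z$ regular. So for upper bounds only such pairs $(\theta,Z)$ need be considered.

If a ReLU is applied to the output, the same perturbation also makes all coordinates of $f_\theta$ nonzero on $Z$. The Jacobian of $\sigma\circ f_\theta$ is then that of $f_\theta$ with some rows replaced by zero. Conversely, increasing $b^{L+1}$ makes all outputs positive on $Z$ without changing the Jacobian of $f_\theta$. The two conventions therefore give the same functional dimension.

A hidden layer is *narrow* if it has width one, and *wide* otherwise. Call a hidden layer $\ell$ *saturated* if $n_1\cdots n_\ell$ ends with $11(21)^k$ for some $k\ge0$. Equivalently, $\ell$ is narrow and one of the following holds:

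- $\ell-1$ is narrow;
- $n_{\ell-1}=2$ and $\ell-2$ is saturated.

An occurrence of $11(21)^k1$ is determined by its last position, so
$$\delta(\mathbf n)=\#\{\ell:\ \ell\text{ is narrow and }\ell-1\text{ is saturated}\}.\tag{1}$$

## 3. The upper bound in Theorem 1

Fix $\theta$ with all weights nonzero. For a narrow layer $\ell$, write $f_\theta=G_\ell\circ a^\ell$, where $G_\ell:\mathbb R\to\mathbb R^{n_{L+1}}$ is the network formed by the later layers.

Let $\xi_\ell$ be the tangent vector with $\dot b^\ell=1$, $\dot b^{\ell+1}=-W^{\ell+1}$, and all other components zero. Moving by $s\xi_\ell$ replaces the input of $G_\ell$ by $\sigma(z^\ell+s)-s$. Hence at a regular point $x$,
$$D_{\xi_\ell}f_\theta(x)=\begin{cases}0,&z^\ell(x)>0,\\-G_\ell'(0),&z^\ell(x)<0.\end{cases}$$

Call $\ell$ *effective* if this is nonzero at some regular point, and fix such a point $x_\ell$. Then
$$z^\ell(x_\ell)<0,\qquad z^k(x_\ell)>0\ \text{ for every narrow }k>\ell.\tag{2}$$
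Indeed, if $z^k(x_\ell)<0$, then $G_\ell$ would be constant near $0$.

Let $e$ be the number of narrow layers that are not effective. At regular points, the kernel of the Jacobian contains their $e$ vectors $\xi_\ell$. It also contains the infinitesimal rescaling of each hidden neuron.

These vectors are linearly independent. Consider a vanishing combination in which the rescaling of neuron $v$ has coefficient $\lambda_v$, and put $\lambda_u=0$ for inputs $u$. The weight components give $\lambda_u=\lambda_v$ along each edge into a hidden neuron, so all $\lambda_v$ vanish. The $\xi_\ell$ are independent because their components are triangular. The rank is therefore at most $E(\mathbf n)-e$, and the next lemma gives the upper bound.

**Lemma 3.** $e\ge\delta(\mathbf n)$.

*Proof.* Let $e_\ell$ count the ineffective narrow layers up to $\ell$. Let $d_\ell$ count the layers up to $\ell$ that contribute to (1). Put $X_\ell=\{x_k:k\le\ell,\ k\text{ effective}\}$.

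For $u:\mathbb R^{n_0}\to\mathbb R$, let $\mu(u,X)\in\{0,1,2\}$ count how many of the following two statements hold: $u$ attains a global minimum on $X$; $u$ attains a global maximum on $X$. For narrow $\ell$ put
$$\mu_\ell=\mu(a^\ell,X_\ell),\qquad \mu_\ell^-=\mu(z^\ell,X_{\ell-1}).$$
We use three facts about a narrow layer $\ell$.

**(a)** $e_\ell+\mu_\ell\ge e_{\ell-1}+\mu_\ell^-+1$.

Since $\sigma$ is nondecreasing, minimum and maximum points of $z^\ell$ remain such for $a^\ell$. This proves (a) when $\ell$ is ineffective. When $\ell$ is effective, (2) shows that $z^\ell$ is positive on $X_{\ell-1}$ and negative at $x_\ell$. So $z^\ell$ has no global minimum on $X_{\ell-1}$, while $a^\ell$ has one at $x_\ell$. Thus $\mu_\ell\ge\mu_\ell^-+1$.

**(b)** If $\ell-1$ is narrow, then $\mu_\ell^-\ge\mu_{\ell-1}$.

This holds because $z^\ell$ is an affine function of $a^{\ell-1}$.

**(c)** If $n_{\ell-1}=2$ and $\ell-2$ is narrow, then $\mu_\ell^-\ge\mu_{\ell-2}-1$.

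Here $z^\ell=g(a^{\ell-2})$, with
$$g(y)=c_0+c_1\sigma(w_1y+b_1)+c_2\sigma(w_2y+b_2).$$
If $c_1c_2>0$, then $g$ is convex or concave. If $c_1c_2<0$ and $w_1w_2<0$, it is monotone. If $w_1w_2>0$, it has at most three pieces and one outer piece is constant. In every case its slope changes sign at most once. So on any compact interval, $g$ attains its maximum or its minimum at an endpoint.

If $\mu_{\ell-2}=2$, the range of $a^{\ell-2}$ is a compact interval whose endpoints are attained on $X_{\ell-2}$, and so $\mu_\ell^-\ge1$. If $\mu_{\ell-2}\le1$, (c) is trivial.

Now let $s_\ell=1$ if $\ell$ is saturated and $s_\ell=0$ otherwise. We show by induction that $e_\ell\ge d_\ell$ for all $\ell$, and that
$$e_\ell+\mu_\ell\ge d_\ell+1+s_\ell\qquad\text{for narrow }\ell.$$
A wide layer changes neither $e_\ell$ nor $d_\ell$. For a narrow layer there are three cases.

- If $\ell$ is not saturated, then $d_\ell=d_{\ell-1}\le e_{\ell-1}\le e_\ell$, and (a) gives the second claim.
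- If $\ell-1$ is narrow, then (a) and (b) give $e_\ell+\mu_\ell\ge d_{\ell-1}+s_{\ell-1}+2=d_\ell+2$.
- If $n_{\ell-1}=2$ and $\ell-2$ is saturated, then (a) and (c) give $e_\ell+\mu_\ell\ge e_{\ell-2}+\mu_{\ell-2}\ge d_{\ell-2}+2=d_\ell+2$.

In the last two cases $\mu_\ell\le2$ gives $e_\ell\ge d_\ell$. ∎

## 4. The lower bound in Theorem 1

We build a network with scalar output on $\Omega=[0,1]^{n_0}$, one hidden layer at a time.

### 4.1 Models and bands

A *body* $\eta$ is a list of parameters for the first $\ell$ hidden layers, where $\ell\ge0$. Let $a_1,\dots,a_m$ be the activations of its last layer, or the input coordinates if $\ell=0$. Put
$$V(\eta)=\operatorname{span}(1,a_1,\dots,a_m),$$
a space of functions on $\Omega$.

In our constructions all preactivations and outputs depend only on $x_1$, and we also view them as functions on $[0,1]$. The *knots* of $\eta$ are the zeros of its preactivations in $[0,1]$. The *vertices* are the knots together with $0$ and $1$. The *cells* are the open intervals between consecutive vertices, or the corresponding slabs in $\Omega$.

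A *model* is a pair $(\eta,h)$ of this kind in which there are finitely many knots, $1,a_1,\dots,a_m$ are linearly independent, and $h\in V(\eta)$ is nonconstant. It is a network with scalar output $h$. The maximum or minimum of $h$ is *free* if it is attained at only finitely many points of $[0,1]$.

A *band* is a nonempty open interval $I\subset h(\Omega)$ containing no value of $h$ at a vertex. A cell that meets $h^{-1}(I)$ is a *crossing cell*; its image contains all of $I$. The band is *good* if, for each $t\in I$, every $u\in V(\eta)$ vanishing on $h^{-1}(t)$ is a multiple of $h-t$. For a good band,
$$u\in V(\eta)\text{ vanishes on a nonempty open subset of each crossing cell}\ \Longrightarrow\ u=0.\tag{3}$$
Indeed, $u$ is affine on cells, so it vanishes on all crossing cells. It is then a multiple of $h-t$, and the multiple must be zero.

Let $T(\eta,h)$ be the span of the derivatives of the output with respect to all parameters, including those of the output layer. Its elements are affine on each cell, and it contains $V(\eta)$. We identify functions that agree outside finitely many values of $x_1$. The dimension of $T(\eta,h)$ is the rank of the Jacobian on a suitable finite set of regular points.

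### 4.2 Adding a wide layer

Let $(\eta,h)$ be a model with a good band $I$, and write $h(\Omega)=[\alpha,\beta]$. Given $n\ge2$ and $t_1<\dots<t_n$ in $I$, let $\eta^+$ be obtained by appending the layer
$$z_j=h-t_j\quad(j<n),\qquad z_n=t_n-h.\tag{4}$$
Then $V(\eta^+)=\{g\circ h:g\in S\}$, where $S$ consists of the functions
$$g(y)=c_0+\sum_{j<n}c_j\sigma(y-t_j)+c_n\sigma(t_n-y),\qquad y\in[\alpha,\beta].$$

The $t_j$ cut $[\alpha,\beta]$ into intervals $P_0,\dots,P_n$. If $s_j$ is the slope of $g$ on $P_j$, then $c_j=s_j-s_{j-1}$ for $1\le j\le n$, and $s_0=-c_n$. So $S$ is the space of continuous functions, affine on each $P_j$, that satisfy
$$s_{n-1}=s_0+s_n.\tag{5}$$
Call $g$ *nondegenerate* if $s_0,\dots,s_n$ and $c_1,\dots,c_n$ are all nonzero. Then $(\eta^+,g\circ h)$ is a model.

**Lemma 4.** If $g$ is nondegenerate, then
$$\dim T(\eta^+,g\circ h)=\dim T(\eta,h)+(n-1)m+n.$$

*Proof.* Write $T=T(\eta,h)$, $V=V(\eta)$ and $A_j=\{z_j>0\}$. Put $\kappa_j=c_j$ for $j<n$ and $\kappa_n=-c_n$, so that $g'(h)=\sum_j\kappa_j1_{A_j}$. By the chain rule, $T(\eta^+,g\circ h)$ is the image of $\mathbb R\oplus T\oplus V^n$ under
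$$(\gamma,k,u_1,\dots,u_n)\longmapsto\gamma+\sum_j\kappa_j1_{A_j}(k+u_j).$$
The derivative with respect to $c_j$ is included, since it equals $1_{A_j}z_j$ and $z_j\in V$.

Suppose this function is zero. On a crossing cell each $k+u_j$ is affine. Comparing the two sides of $\{h=t_j\}$ shows that $k+u_j=0$ on that cell, and then $\gamma=0$. By (3), all the $u_j$ equal one $u\in V$. Now $g'(h)(k+u)=0$, so $k=-u$.

The kernel is therefore isomorphic to $V$. The image has dimension $1+\dim T+(n-1)(m+1)$. ∎

We use two choices of $g$.

**Lemma 5.** The $t_j$ and a nondegenerate $g$ can be chosen so that $h^+=g\circ h$ has either of the following sets of properties.

1. *(Comb, any $n\ge2$.)* The maximum of $h^+$ is $0$ and is free. The minimum points of $h^+$ are those of $h$. For all small $\tau>0$, the interval $(-\tau,0)$ is a good band.
2. *(Zigzag, any $n\ge3$.)* Both extremes of $h^+$ are free.

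*Proof.* Each $h^{-1}(t_j)$ is a finite subset of $[0,1]$. So an extreme of $g$ attained only among the $t_j$ gives a free extreme of $h^+$.

*Comb.* Fix $t_1\in I$. For small $\varepsilon>0$ put $t_j=t_1+(j-1)\varepsilon$, $g(t_n)=0$, and
$$s_0=1+\varepsilon,\qquad s_j=(-1)^{n-1-j}\ \ (1\le j<n),\qquad s_n=-\varepsilon.$$
These slopes satisfy (5), and $g$ is nondegenerate. On $[t_1,t_n]$ it oscillates between $-\varepsilon$ and $0$. Its maximum $0$ is attained only at $t_n,t_{n-2},\dots$. Also $g(\alpha)\le-(t_1-\alpha)$, while $g=O(\varepsilon)$ on $[t_1,\beta]$. So for small $\varepsilon$ its minimum is attained only at $\alpha$.

For small $\tau>0$, the function $g+\tau$ has a zero in the interior of each of $P_1,\dots,P_n$, and is nonzero at $t_1$. Suppose $q\in S$ vanishes at these zeros. Subtract a multiple of $g+\tau$ to arrange $q(t_1)=0$. Then $q$ vanishes successively on $P_1,\dots,P_n$, and by (5) also on $P_0$. So the original $q$ was a multiple of $g+\tau$. Since there are finitely many vertices, $(-\tau,0)$ is a good band for small $\tau$.

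*Zigzag.* Take any $t_j$, and put $s_0=1$, $s_1=-M$, and $s_j=n+1-j$ for $2\le j\le n$. Since $n\ge3$, (5) holds. For large $M$, the function $g$ is nondegenerate, has its maximum only at $t_1$, and has its minimum only at $t_2$. ∎

### 4.3 Adding a narrow layer

Append the single neuron $\sigma(t-h)$ and take
$$h^+=t-\sigma(t-h)=\min(h,t).$$
Here $t>\min h$ is not a vertex value of $h$, so the result is a model. The new space $V$ is $\operatorname{span}(1,h^+)$, so every band is good. The new space $T$ contains the constant $1$ and all functions $1_{\{h<t\}}k$ with $k\in T(\eta,h)$. We use two choices of $t$.

**Cut.** Suppose the maximum of $h$ is free. Choose a finite set $Z$ of regular points, none a maximum point, on which $T(\eta,h)$ restricts injectively. Choose $t$ with $\max_Zh<t<\max h$. The functions $1_{\{h<t\}}k$ form a space of dimension $\dim T(\eta,h)$ that does not contain $1$. So $\dim T$ increases by at least one. The minimum points are unchanged.

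**Pass.** Choose $t>\max h$. Then $h^+=h$, and $\dim T$ does not decrease.

### 4.4 The construction

Start with the empty body and $h=x_1$. Then $\dim T=n_0+1=E(n_0,1)$, both extremes are free, and $(0,1)$ is a good band.

Before any step we may replace $h$ by $-h$. This exchanges the extremes and preserves $T$ and the existence of a good band. Add hidden layer $\ell$ as follows.

- If $\ell$ is narrow, cut a free extreme if there is one, and pass otherwise.
- If $n_\ell\ge3$ and $\ell+1$ is narrow, use a zigzag.
- For any other wide layer use a comb, first arranging that the minimum is free if some extreme is free.

A good band is available before each wide layer, because a zigzag is always followed by a narrow layer.

Let $\psi_\ell$ be the number of free extremes after layer $\ell$. Thus $\psi_0=2$, and

- a narrow layer gives $\psi_\ell\ge\psi_{\ell-1}-1$;
- a zigzag gives $\psi_\ell=2$;
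- a comb gives $\psi_\ell\ge\min(2,\psi_{\ell-1}+1)$.

Suppose $\psi_\ell=0$. Then $\ell$ is narrow and $\psi_{\ell-1}\le1$. So either $\ell-1$ is narrow, or $n_{\ell-1}=2$ and $\psi_{\ell-2}=0$. By induction, $\ell$ is saturated. By (1), we therefore pass at most $\delta(\mathbf n)$ times.

Appending a hidden layer of width $n$ after a layer of width $m$ increases $E$ of the scalar-output architecture by $(n-1)m+n$. Every step except a pass increases $\dim T$ by at least this amount, and a pass falls short by at most one. The final model therefore satisfies
$$\dim T\ge E(n_0,\dots,n_L,1)-\delta(\mathbf n).$$

Finally add the other $n_{L+1}-1$ outputs. Each has $n_L+1$ parameters that affect only that output, and their derivatives $1,a_1,\dots,a_{n_L}$ are linearly independent. So the rank increases by at least $(n_{L+1}-1)(n_L+1)$, which is the increase in $E$. This proves Theorem 1. ∎

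## 5. Proof of Theorem 2

### 5.1 Two consecutive narrow layers

Suppose $\ell$ and $\ell+1$ are narrow. An equivalence changes each of the functions $z^\ell$ and $z^{\ell+1}$ only by a positive factor.

A constant function has inequivalent realizations: take all weights zero and $b^\ell=\pm1$. So assume $f_\theta$ is nonconstant. Then $z^\ell$ and $z^{\ell+1}$ are nonconstant, and $a^{\ell+1}=\phi(z^\ell)$ for a nonconstant function $\phi(z)=\sigma(w\sigma(z)+b)$. There are three cases.

- If $w>0$ and $b>0$, then $\phi(z)=w\sigma(z)+b$. Increase $b$ by one and subtract $W^{\ell+2}$ from $b^{\ell+2}$.
- If $w>0$ and $b\le0$, then $\phi(z)=\sigma(wz+b)$. Replace $z^\ell$ by $z^\ell+1$ and $b$ by $b-w$.
- If $w<0<b$, then $\phi(b/|w|-z)=b-\phi(z)$. Replace $z^\ell$ by $b/|w|-z^\ell$, and replace $(W^{\ell+2},b^{\ell+2})$ by $(-W^{\ell+2},\,b^{\ell+2}+bW^{\ell+2})$.

Each change preserves $f_\theta$. Each replaces $z^\ell$ or $z^{\ell+1}$ by a function that is not a positive multiple of it. So $\theta$ is not identifiable.

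From now on no two narrow layers are consecutive. Until the last step of §5.5 we take $n_0=1$ and work on $[0,1]$.

### 5.2 Generic bodies

Equivalence of bodies is defined as for parameters, and it preserves $V(\eta)$. Bodies being compared always have the same widths.

A body is *normalized* if each neuron's vector $(w_1,\dots,w_m,b)$ is zero or has first nonzero entry $\pm1$. Every body is equivalent to a normalized one, by rescaling layer by layer.

Let $F(\eta)\subset\mathbb R$ be the field generated by the entries of $\eta$. For a normalized body with $\ell$ layers,
$$\operatorname{trdeg}_{\mathbb Q}F(\eta)\le r:=\sum_{k=1}^{\ell}n_{k-1}n_k.$$
Call a normalized body *generic* if equality holds. Then every first weight is $\pm1$, and the other $r$ entries are algebraically independent. We will repeatedly use the following consequence of the definition.

> (G) If $\eta$ is generic, $\eta'$ is normalized, and $F(\eta)\subset F(\eta')$, then $\eta'$ is generic and the extension is algebraic.

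A continuous piecewise affine function is *defined over* a field $F$ if its slopes and intercepts lie in $F$. Its *kinks*, the points of $(0,1)$ where the slope changes, then lie in $F$. The activations of $\eta$ are defined over $F(\eta)$.

Put $J_p(u)=u'(p+)-u'(p-)$. For a space $V$ of such functions, let $K(V)$ be the set of $p$ for which $J_p$ is nonzero on $V$. Every point of $K(V(\eta))$ is a knot of $\eta$ and lies in $F(\eta)$.

**Lemma 6.** Each knot $p$ of a generic body lies in $(0,1)$ and is a zero of exactly one preactivation. That preactivation is affine with nonzero slope near $p$. Moreover, $p$ lies in the field generated by that neuron's entries and the entries of earlier layers.

*Proof.* Among the neurons whose preactivation vanishes at $p$, choose $u$ in the earliest layer. Near $p$ we have $z_u=sx+c+b_u$, where $s$ and $c$ lie in the field generated by the earlier layers and the weights of $u$. The bias $b_u$ is transcendental over that field. Hence $s\ne0$, and $p=-(c+b_u)/s$ is irrational.

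If another neuron $v$ also had $z_v(p)=0$, this equation would put $b_v$ in the field generated by the other entries. That contradicts genericity. ∎

**Lemma 7.** Let $u_i$ and $v_k$ be finitely many functions defined over $F$, and let $c_i\in\mathbb R$ be linearly independent over $F$. Let $U$ be a finite union of nondegenerate intervals. If $\sum_ic_iu_i|_U$ lies in the real span of the $v_k|_U$, then so does each $u_i|_U$.

*Proof.* Record each function by its slopes and intercepts on a common subdivision of $U$. This gives vectors with entries in $F$ and a relation $\sum c_iu_i=\sum d_kv_k$. Apply coordinatewise an $F$-linear map $\mathbb R\to F$ that sends one chosen $c_i$ to $1$ and the others to $0$. ∎

Call a body $\eta$ *determined* if $V(\eta')=V(\eta)$ implies $\eta'\sim\eta$. A model $(\eta,h)$ with a band $I$ is *admissible* if:

- **(A1)** $\eta$ is generic and determined, and $K(V(\eta))$ generates the field $F(\eta)$.
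- **(A2)** The coefficients of $h=c_0+\sum c_ja_j$ are algebraically independent over $F(\eta)$.
- **(A3)** Both extremes of $h$ are free, $I$ is good, and every cell whose closure contains a maximum point of $h$ is a crossing cell.

The empty body is admissible, with $h=c_0+c_1x$ for algebraically independent $c_0,c_1$ and with any band. By (A2), the kinks of $h$ are exactly the points of $K(V(\eta))$.

**Lemma 8.** Let a model $(\eta,h)$ satisfy (A1) and (A2), and let $M\subset[0,1]$ be finite. There is a compact set $Z\subset[0,1]\setminus M$, containing a nondegenerate interval in each cell, such that
$$h|_Z\in V(\eta')|_Z\ \Longrightarrow\ \eta'\sim\eta.$$

*Proof.* We may restrict attention to normalized $\eta'$.

First suppose $h\in V(\eta')$. The kinks of $h$ lie in $F(\eta')$, so $F(\eta)\subset F(\eta')$. By (G) this extension is algebraic, so the $c_j$ are linearly independent over $F(\eta')$. Lemma 7 gives $V(\eta)\subset V(\eta')$. Comparing dimensions gives equality, and hence $\eta'\sim\eta$.

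Now let $Z_0$ consist of one nondegenerate closed interval in each cell, avoiding $M$. Let $\Sigma$ be the set of pairs $(\eta',c')$, consisting of a normalized body and output coefficients, whose output $h'$ agrees with $h$ on $Z_0$.

For such a pair, every slope and intercept of $h$ lies in $F(\eta')(c')$. This field therefore contains the kinks of $h$, and hence $F(\eta)$. It also contains $c=(c_0,\dots,c_m)$, which is the unique solution of a linear system over it. Thus
$$F(\eta)(c)\subset F(\eta')(c').$$
The smaller field has transcendence degree $r+m+1$, and the larger has transcendence degree at most $r+m+1$. So all entries of $(\eta',c')$ are algebraic over the fixed countable field $F(\eta)(c)$.

Hence $\Sigma$ is countable. It is semialgebraic by the Tarski–Seidenberg theorem [11], so it is finite. For each member with $h'\ne h$, add to $Z_0$ a point outside $M$ where the two functions differ. Agreement on the resulting set $Z$ implies $h'=h$, and the first part applies. ∎

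### 5.3 Adding a narrow layer

Let $(\eta,h,I)$ be admissible. Shrink $I$ so that $\sup I<\max h$. Apply Lemma 8 with $M$ the set of minimum and maximum points of $h$.

Choose a rational $t<\max h$ that exceeds $\sup I$, $\max_Zh$, and every vertex value of $h$ other than the maximum. Let $\tilde\eta$ be obtained by appending one neuron with preactivation $(t-h)/|c_1|$, and put $\tilde h=\min(h,t)$.

We call $(\tilde\eta,\tilde h,I)$ a *cut* of $(\eta,h,I)$. By (A2), $\tilde\eta$ is generic. As in §4.3, $I$ is a good band for $\tilde h$, and the minimum of $\tilde h$ is free.

**Lemma 9.** The body $\tilde\eta$ is determined.

*Proof.* Suppose that a body $\eta'$, followed by a neuron with preactivation $z'$, has the same space $V$ as $\tilde\eta$. Then
$$\sigma(z')=\lambda\sigma(t-h)+\nu,\qquad\lambda\ne0.$$
On $Z$, the function $\sigma(t-h)$ lies strictly between its minimum and maximum. Hence $\sigma(z')>0$ on $Z$, and $z'=\lambda(t-h)+\nu$ there.

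Lemma 8 gives $\eta'\sim\eta$, so we may assume $\eta'=\eta$. Since $Z$ contains an interval in each cell, $z'=\lambda(t-h)+\nu$ everywhere. Thus $\sigma(\lambda y+\nu)=\lambda\sigma(y)+\nu$ for $y$ near $0$. This forces $\nu=0$ and $\lambda>0$. By linear independence of $1,a_1,\dots,a_m$, the parameters of the two last neurons are positive multiples of each other. ∎

### 5.4 Adding a wide layer

**Lemma 10.** Let $(\hat\eta,\hat h,I)$ be either an admissible triple $(\eta,h,I)$ or a cut of one. For every $n\ge2$ there is an admissible triple whose body is $\hat\eta$ followed by a layer of width $n$.

*Proof.* In both cases $\hat\eta$ is generic and determined, $I$ is good, and the minimum of $\hat h$ is free. Write $\hat V=V(\hat\eta)$, with basis $1,\hat a_1,\dots,\hat a_m$.

Append the layer (4) for a comb from Lemma 5, and normalize it. Then perturb its entries other than the first weights, so that the resulting body $\eta^+$ is generic. Write $z_j$, $a_j$ and $A_j=\{z_j>0\}$ for the new layer, and put $V^+=V(\eta^+)$. For a small enough perturbation the following hold.

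- **(P1)** Each $z_j$ has one zero in each crossing cell and no other zeros. In each cell these zeros have the same order as before the perturbation. At each knot of $\hat\eta$, the set of active new neurons is $\{1,\dots,n-1\}$ or $\{n\}$.
- **(P2)** Every element of $\hat V$ vanishing at the zeros of $z_j$ is a multiple of $z_j$.
- **(P3)** The maximum of $a_n$ is attained at finitely many points.

Indeed, (P1) consists of strict inequalities. Property (P2) says that the vectors $(1,\hat a(p))$, over the zeros $p$ of $z_j$, have rank at least $m$. This is an open condition, and it holds initially because $I$ is good. Property (P3) says that no two adjacent vertices of $\hat\eta$ both maximize $z_n$. This is also open, and it holds initially because the minimum of $\hat h$ is free.

By (P1), the zeros of $z_1,\dots,z_{n-1}$ lie in $A_n$, and $A_1\cup A_n=[0,1]$. By (3), restriction of $\hat V$ to any $A_j$, or to $A_1\cap A_n$, is injective. At a zero of $z_j$, only $a_j$ has a kink, so $1,a_1,\dots,a_n$ are linearly independent.

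**Step 1: $K(V^+)$ generates $F(\eta^+)$.**

Let $F_0\subset F(\eta^+)$ be the field generated by $K(V^+)$. The set $K(V^+)$ contains the zeros of every $z_j$. It also contains $K(\hat V)$. Indeed, at $p\in K(\hat V)$ some new neuron $j$ is active, and
$$J_p(a_j)=\sum_iw_{ji}J_p(\hat a_i)\ne0,$$
because its weights are linearly independent over $F(\hat\eta)$.

By (P2), the normalized entries of neuron $j$ lie in the field generated by $F(\hat\eta)$ and the zeros of $z_j$. So it suffices to show $F(\hat\eta)\subset F_0$. If $\hat\eta=\eta$, this follows from (A1).

Suppose instead that $\hat\eta=\tilde\eta$ is a cut. The zeros of $z_j$ then form a level set $h^{-1}(t_j')$, with distinct $t_j'\in I$. The set $K(\hat V)$ contains $h^{-1}(t)$ and every kink of $h$ except its maximum points.

Let $p\in(0,1)$ be a maximum point of $h$. By (A3), the two adjacent cells of $\eta$ contain zeros $x_j<p<y_j$ of $z_j$. Since $h$ is affine on these cells, there is $\rho>0$ with $p-x_j=\rho(y_j-p)$ for every $j$. Therefore
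$$\rho=\frac{x_2-x_1}{y_1-y_2}\in F_0,\qquad p=\frac{x_1+\rho y_1}{1+\rho}\in F_0.$$
So all kinks of $h$ lie in $F_0$, and $F(\eta)\subset F_0$.

Since $I$ is good for $(\eta,h)$, the level set $h^{-1}(t_1')$ determines $h-t_1'$ up to a factor, through a linear system over $F_0$. Hence $(h-t_1')/|c_1|$ has coefficients in $F_0$. Evaluating it at a point of $h^{-1}(t)$ gives $(t-t_1')/|c_1|\in F_0$. Thus $(t-h)/|c_1|$ has coefficients in $F_0$, as required.

**Step 2: $\eta^+$ is determined.**

Let $\eta'$ be normalized with $V(\eta')=V^+$. By Step 1 and (G), $\eta'$ is generic. Write $z_i'$ and $a_i'$ for its last layer, $\hat\eta'$ for the earlier layers, and $\hat V'=V(\hat\eta')$.

*Claim.* If $a_j'=\lambda a_j$ with $\lambda>0$, then $\hat V'|_{A_j}=\hat V|_{A_j}$.

Since $\dim\hat V|_{A_j}=m+1\ge\dim\hat V'$, it suffices to prove $\hat V|_{A_j}\subset\hat V'|_{A_j}$. On $A_j$ we have $z_j=z_j'/\lambda$. In the case of a cut, $\hat V=\operatorname{span}(1,z_j)$ and we are done.

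Otherwise let $F_j$ and $F_j'$ be the fields generated by the entries of $\eta^+$ and $\eta'$ respectively, omitting neuron $j$ of the last layer. These fields have the same transcendence degree. By Lemma 6, $z_j$ and $z_j'$ have the same zeros, and all other points of $K(V^+)$ lie in $F_j'$. Those other points generate $F_j$, by (A1) and (P2) as in Step 1. So $F_j'$ is an algebraic extension of $F_j$.

The $m+1$ coefficients of $z_j$ are therefore linearly independent over $F_j'$. Lemma 7, applied on $A_j$, proves the claim.

*Matching neuron $n$.* Every $z_i'$ has a zero in $[0,1]$. Otherwise Lemma 6 would put $K(V^+)$ in the field generated by the other neurons of $\eta'$. By Step 1, the transcendence degree of that field is too small.

Both $(a_j)$ and $(a_i')$ are bases of $V^+$ modulo constants. Let $(e_j)$ and $(e_i')$ be the dual bases. By Lemma 6, at a zero $p$ of $z_i'$ the functional $J_p$ is a nonzero multiple of $e_i'$. By (P1), every $J_p$ lies in one of the two complementary subspaces
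$$\operatorname{span}(e_1,\dots,e_{n-1}),\qquad\operatorname{span}(e_n).$$
So after renumbering, $e_1',\dots,e_{n-1}'$ span the first and $e_n'$ spans the second. It follows that $a_n'=\lambda_na_n+\nu_n$ with $\lambda_n\ne0$.

The function $a_n'$ attains its minimum $0$ on an interval. By (P3), this forces $\lambda_n>0$, and then $\nu_n=0$.

*Matching the other neurons.* Let $j<n$ and let $p$ be a zero of $z_j$. Then $p\in A_n$ and $p\notin K(\hat V)$. The claim for neuron $n$ gives $p\notin K(\hat V')$. But $p\in K(V^+)$, so $p$ is a zero of some $z_i'$. Then $e_i'$ is proportional to $e_j$.

After renumbering, $a_j'=\lambda_ja_j+\nu_j$ for all $j$. The two functions are nonnegative and have a common zero, so $\nu_j=0$ and $\lambda_j>0$.

*Matching the earlier layers.* By the claim, any $u'\in\hat V'$ agrees on $A_1$ with some $u_1\in\hat V$, and on $A_n$ with some $u_n\in\hat V$. These agree on $A_1\cap A_n$, so $u_1=u_n$. Since $A_1\cup A_n=[0,1]$, we get $\hat V'\subset\hat V$. The claim also gives $\dim\hat V'=m+1$, so $\hat V'=\hat V$.

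Because $\hat\eta$ is determined, we may assume $\hat\eta'=\hat\eta$. Then $z_j'-\lambda_jz_j\in\hat V$ vanishes on $A_j$, so it is zero. Hence $\eta'\sim\eta^+$. Steps 1 and 2 establish (A1).

**Step 3: the new output.**

Let $h_0$ be the output of the unperturbed comb. By Lemma 5, both its extremes are free, its maximum is $0$, and $(-2\tau,0)$ is a good band for some $\tau>0$.

Take the perturbation above sufficiently small. Choose $h^+\in V^+$ with coefficients close to those of $h_0$ and algebraically independent over $F(\eta^+)$. This gives (A2).

By (P1), the vertices before and after the perturbation correspond in order, with nearby positions and output values. Every extremal vertex of $h^+$ corresponds to an extremal vertex of $h_0$, so both extremes remain free. Each vertex adjacent to a maximum point of $h_0$ has value at most $-2\tau$. So every cell adjacent to a maximum point of $h^+$ crosses the level $-\tau$.

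The rank condition defining goodness is open, as in (P2). A small interval around $-\tau$ is therefore a good band for $h^+$, and (A3) holds. ∎

### 5.5 Conclusion

**One identifiable parameter.** No two narrow layers are consecutive, so Lemmas 9 and 10 build a generic, determined body $\eta$ with widths $n_1,\dots,n_L$. It belongs to an admissible triple or to a cut of one. Complete it to a parameter $\theta$ by an output layer whose entries are algebraically independent over $F(\eta)$.

Suppose $f_{\theta'}=f_\theta$ on $[0,1]$, and let $\eta'$ be the body of $\theta'$. The first output of $\theta$ lies in $V(\eta')$. In the admissible case, Lemma 8 gives $\eta'\sim\eta$. In the case of a cut, this output and $1$ span $V(\eta)$, so $V(\eta')=V(\eta)$ and again $\eta'\sim\eta$. Linear independence of $1$ and the last activations then gives $\theta'\sim\theta$.

**An open set.** Consider the affine slice of parameter space in which each hidden neuron has the same first weight $\pm1$ as in $\theta$. Being determined up to equivalence by the values on $[0,1]$ is a first-order property with rational coefficients. By Tarski–Seidenberg [11], on this slice it is a Boolean combination of sign conditions on nonzero polynomials with rational coefficients.

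None of these polynomials vanishes at $\theta$, since its free coordinates are algebraically independent. So the property holds on a neighborhood of $\theta$ in the slice. The rescalings of this neighborhood form a nonempty open set $U$ of parameters with the same property.

**More inputs.** The case $L=0$ is trivial, so let $L\ge1$. Take $U$ as above for $(1,n_1,\dots,n_{L+1})$. Shrink it so that the first-layer zeros $-b_j^1/W_{j1}^1$ are distinct.

For a parameter $\theta$ with $n_0$ inputs and $y\in\mathbb R^{n_0-1}$, let $\theta[y]$ be the one-input parameter obtained by fixing the last $n_0-1$ inputs at $y$. Only its first-layer biases depend on $y$. The set of $\theta$ with $\theta[0]\in U$ is nonempty and open.

Let $\theta$ lie in this set, and suppose $f_{\theta'}=f_\theta$. Then $\theta'[y]\sim\theta[y]$ for all small $y$. After applying an equivalence, we may assume $\theta'[0]=\theta[0]$.

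Equivalent parameters have the same set of first-layer zeros. These zeros are distinct at $y=0$, so for small $y$ the $j$th zero of $\theta'[y]$ equals the $j$th zero of $\theta[y]$. Their first-layer biases therefore agree for all small $y$. Hence the remaining first-layer weights agree, and $\theta'=\theta$. This proves Theorem 2. ∎
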